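\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{\large\bf Recurrence and escape of typical solutions\\ for impulsive Duffing equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\small\bf Abstract}\par\medskip

{\small We study the Duffing equation with leading term $x^{2n+1}$ and smooth periodic coefficients. Its velocity receives $k$ impulses per period, each a polynomial in $x$ of degree $m$, $2\le m\le n$. For $k\ge k_0(n)$ and almost every choice of the impulse times, we prove that a power of the energy converges, after rescaling, to a Bessel process of dimension $(n+2)/(n+1-m)$. If $m\le n/2$, almost every solution is recurrent. If $m>n/2$, the solutions tending to infinity have density one at infinity, and we find their growth rate. If $m>(3n+2)/4$, all solutions outside a set of finite area tend to infinity. The same results hold for the equation of Levi and You, which has a step coefficient in place of impulses.}

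\sect{1. Introduction}

Take the linear spring $\ddot x+x=0$ and raise its velocity by one unit whenever $t$ is a multiple of $2\pi$. The pushes are in step with the motion, and every solution is unbounded. For the hard spring $\ddot x+x^{2n+1}=0$ the frequency increases with the amplitude. A periodic force then falls out of step, and one expects all solutions to be bounded, which is called Lagrange stability. Littlewood \cite{Li} asked when this is true. Morris \cite{Mo} proved it for the forced cubic spring, and Dieckerhoff and Zehnder \cite{DZ} for
\[\ddot x+x^{2n+1}+\sum_{l=0}^{2n}p_l(t)x^l=0\]
with smooth periodic coefficients. The proofs rest on Moser's twist theorem.

Stability can be lost when the dependence on time is rough. Levi and You \cite{LY} found unbounded solutions for a step coefficient, and Wang \cite{Wa} for a continuous one. Recently Lai \cite{La} determined the sharp regularity thresholds for boundedness. Boundedness in the presence of impulses was studied by Niu and Li \cite{NL} and by Shen, Chen and Yuan \cite{SCY}.

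The unbounded solutions in \cite{La,LY,Wa} are specially selected, and their construction does not tell how common they are. Chirikov \cite{Ch} predicted that, once the invariant curves are gone, the phases at successive impulses behave like independent random variables and the energy diffuses.

{\it What does a typical solution of large energy do when the impulses are too strong for the twist theorem?}

We answer this question, for sufficiently many impulses per period and almost all impulse times, for the equation
\begin{equation}\tag{1.1}
\left\{\begin{array}{l}
\ddot x+x^{2n+1}+\sum_{l=0}^{2n}p_l(t)x^l=0,\quad t\ne t_j,\\[2pt]
x(t_j^+)=x(t_j^-),\quad \dot x(t_j^+)=\dot x(t_j^-)+J_j(x(t_j)),\quad j\in\mathbf Z .
\end{array}\right.
\end{equation}

At high energy (1.1) resembles a composition of standard maps whose parameter $K$ grows with the energy. The closest results concern such maps. For a ball bouncing in a weak potential, Dolgopyat \cite{Do} and De Simoi \cite{DS} proved that the escaping set is null if $K$ grows fast enough. Blumenthal \cite{Bl} obtained limit theorems when $K$ increases in a prescribed way. Blumenthal, De Simoi and Zhang \cite{BDZ} proved a central limit theorem for the standard map over $o(K^{1/4})$ iterations. In (1.1) one doubling of the energy takes between $K^{2/(n-1)}$ and $K^{2(n-1)}$ iterations, according to the degree of the impulses, and we must follow infinitely many doublings.

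Escaping sets of infinite measure, carried by resonant islands, are known in bouncing ball and Fermi--Ulam models \cite{DD,Pu}. Bessel limits are known for the uniformly hyperbolic Galton board \cite{CD}. Randomness has been used to produce hyperbolicity in \cite{BXY}, and periodic iteration of random surface maps is the subject of recent work of Dolgopyat, Fayad and Okunev \cite{DFO}. Positive entropy for the standard map with large parameter has been announced in \cite{OA,Sl}. None of these results is used below. We know of no earlier diffusion limit, or escaping set of positive measure, for periodic Duffing equations.

Our proof has three steps. First, averaging over the impulse times gives hyperbolicity on short time windows outside an extremely small set. Here we use fractional moments as in \cite{AM}. Second, a Gaussian integration by parts inside these windows shows that a tiny noise hardly changes the law of the energy over polynomially long times. This is a local form of the linear response idea of \cite{Ru}. Third, we analyse the resulting Markov chain by means of Fourier paths (cf.\ \cite{RW}), an energy estimate in the spirit of \cite{KV}, and Stampacchia's truncation \cite{St}.

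\sect{2. Statement of results}

Let $\mathbf T^1=\mathbf R/\mathbf Z$. We assume the following condition.

\medskip\noindent$(\mathbf H)$ The $p_l$ belong to $C^\infty(\mathbf T^1)$. We have $0<t_1<\dots<t_k<1$, $t_{j+k}=t_j+1$ and $J_{j+k}=J_j$. Each $J_j$ is a real polynomial of degree $m$ with leading coefficient $b_j\neq0$, and $2\le m\le n$.

\medskip
Write $\tau=(t_1,\dots,t_k)$, $y=\dot x$, $h_0=\frac12y^2+\frac1{2n+2}x^{2n+2}$, and
\[\nu=n+1-m,\qquad d=\frac{n+2}{\nu},\qquad \varrho=\big((2n+2)h_0\big)^{\nu/(2n+2)}.\]
The disc $\{\varrho\le\rho\}$ has area $\mathrm{const}\cdot\rho^d$. Note that $d>2$ exactly when $m>n/2$. We write $\varrho(t)$ for the value of $\varrho$ along a solution, and call the solution {\it escaping} if $\varrho(t)\to\infty$ as $t\to+\infty$.

\head{Theorem 2.1.} {\it For each $n\ge2$ there is $k_0(n)$ with the following property. Let $k\ge k_0(n)$, and let the $p_l$ and $J_j$ be as in $(\mathbf H)$. Then the following holds for Lebesgue almost every $\tau$.

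\smallskip\noindent{\rm(i)} If $m\le n/2$, the initial data of escaping solutions have measure zero, and almost every point is recurrent for the time-$1$ map of {\rm(1.1)}.

\smallskip\noindent{\rm(ii)} If $m>n/2$, the initial data in $\{\varrho\le\rho\}$ of non-escaping solutions have area
\[O\big(1+\rho^{\,4-d+1/(2n)}\big).\]
Their proportion in the disc therefore tends to zero, and their total area is finite if $m>(3n+2)/4$. Moreover, almost every escaping solution satisfies
\[\sqrt t\,(\log t)^{-4}\le\sup_{0\le s\le t}\varrho(s)\le\sqrt t\,(\log t)^{2}\quad\text{for all large }t.\]}

Let $(X_0,Y_0)$ solve $\dot x=y$, $\dot y=-x^{2n+1}$ with initial value $(1,0)$, and let $T_0$ be its minimal period. Put $X(\theta)=X_0(T_0\theta)$, $Y(\theta)=Y_0(T_0\theta)$, and
\begin{equation}\tag{2.1}
f_j=\nu b_jX^mY,\qquad \sigma^2=\sum_{j=1}^k\int_0^1f_j(\theta)^2d\theta .
\end{equation}
The Bessel process of dimension $d$ is the diffusion with generator $\frac12\big(\partial_r^2+\frac{d-1}{r}\partial_r\big)$.

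\head{Theorem 2.2.} {\it Under the same assumptions and for almost every $\tau$, choose the initial data uniformly in $\{\varrho\le\rho\}$. If $m\ge n/2$, then as $\rho\to\infty$ the process
\[s\longmapsto \varrho\big(s\,\varrho(0)^2/\sigma^2\big)\big/\varrho(0),\qquad s\ge0,\]
converges in law, in the Skorokhod topology, to the Bessel process of dimension $d$ started at $1$. If $m<n/2$, the same holds when both processes are stopped on first falling to a given level in $(0,1)$.}

\medskip
The method also applies to an equation without impulses. Square brackets denote the mean over $\theta$.

\head{Theorem 2.3.} {\it Let $n,m,p_l,t_j$ be as in $(\mathbf H)$. Let $q(t)=q_j$ on $(t_j,t_{j+1})$, where $q_{j+k}=q_j\ne q_{j-1}$. Then Theorems {\rm2.1} and {\rm2.2} hold for
\begin{equation}\tag{2.2}
\ddot x+x^{2n+1}+q(t)x^{n+m}+\sum_{l=0}^{2n}p_l(t)x^l=0,
\end{equation}
with $f_j=\frac{\nu(q_j-q_{j-1})}{n+m+1}\big(X^{n+m+1}-[X^{n+m+1}]\big)$ in the definition of $\sigma$.}

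\head{Remark 2.1.} For example, take $\ddot x+x^7=0$ with impulses $J_j(x)=x^3$ at times as in Theorem 2.1. Then $d=5$. All solutions outside a set of finite area escape, and their maximal energy up to time $t$ is $t^{4+o(1)}$.

\head{Remark 2.2.} Theorem 2.1 and Remark 2.1 of \cite{SCY} assert that all solutions of (1.1) are bounded under $(\mathbf H)$. Theorem 2.1(ii) above shows that this is incorrect. In Section 9 of \cite{SCY} the twist theorem is applied with a large twist, under a smallness condition that does not become stricter as the twist grows. But $\theta_1=\theta+Ar_1$, $r_1=r+\varepsilon\sin\theta$ is the standard map with parameter $A\varepsilon$, and has no invariant curve around the cylinder when $A\varepsilon$ is large. The examples of \cite{La} already show that the H\"older assumption in \cite{SCY} is too weak. Here the coefficients are smooth, and the impulses alone cause the instability.

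\head{Remark 2.3.} The impulse times are fixed in all three theorems, and the dynamics is deterministic. The assumptions on $k$ and $\tau$ enter only through Lemma 4.1. We prove nothing for a single impulse per period. When $m\le n/2$ we do not decide whether almost every solution of large energy is unbounded.

\sect{3. Action-angle variables and a normal form}

Between the times $t_j$ the Hamiltonian $H$ of either equation satisfies $|\dot H|\le C(1+h_0)$ along solutions. Hence all solutions are global. Put
\[x=aX(\theta),\quad y=a^{n+1}Y(\theta),\quad I=\frac{T_0a^{n+2}}{n+2},\quad r=a^\nu,\quad\gamma=\frac n\nu .\]
Since $X^{2n+2}+(n+1)Y^2=1$, we have
\[dx\wedge dy=d\theta\wedge dI=\frac{T_0}\nu r^{d-1}d\theta\wedge dr,\qquad h_0'(I)=\frac{a^n}{T_0}=\frac{r^\gamma}{T_0}.\]
Also $1/\nu>1/n$ and $1/n<\gamma-1\le n-1$.

Let $\F(s)$ consist of the smooth functions of large $a$, of $\theta$, and of time parameters in a bounded set, whose derivatives of all orders with respect to $\log a$, $\theta$ and the times are $O(a^s)$. Let $\F(-\infty)=\bigcap_s\F(s)$. A {\it kick with profile} $f$ is a map
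\begin{equation}\tag{3.1}
(\theta,r)\mapsto\big(\theta+F,\ r+f(\theta)+G\big),\qquad F\in\F(-\nu),\quad G\in\F(-1).
\end{equation}
By Taylor's formula, compositions and inverses of kicks are kicks, and the profiles add or change sign. In the coordinates $(\theta,\log r)$ a kick displaces points by $r^{-1}(\F(0),f+\F(-1))$. Hence conjugation by a map of the form $\mathrm{id}+\F(-1)$ in these coordinates preserves kicks and their profiles.

The next lemma is the averaging procedure of \cite{DZ}, carried to all orders.

\head{Lemma 3.1.} {\it Let $H=H_0(I,t)+E(I,\theta,t)$ be $1$-periodic in $t$, with $H_0-h_0\in\F(2n+1)$ and $E\in\F(s)$, $s\le2n+1$. There is a $1$-periodic $W\in\F(s-n)$, with
\[W_\theta=-(E-[E])/h_0'+\F(s-n-1),\]
such that the change $I=\tilde I+W_\theta(\tilde I,\theta,t)$, $\tilde\theta=\theta+W_{\tilde I}(\tilde I,\theta,t)$ takes $H$ to $\tilde H_0(\tilde I,t)+\F(-\infty)$, where $\tilde H_0-h_0\in\F(2n+1)$.}

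\head{Proof.} Suppose that $W\in\F(n+1)$ and $\tilde H_0$ leave the error
\[E_1=H(I+W_\theta,\theta,t)+W_t-\tilde H_0\in\F(s_1),\qquad s_1\le2n+1 .\]
Add $[E_1]$ to $\tilde H_0$. Add to $W$ the primitive of mean zero of $-(E_1-[E_1])/h_0'$, which lies in $\F(s_1-n)$. We have $H_I(I+W_\theta,\theta,t)-h_0'\in\F(n-1)$ and $H_{II}\in\F(-2)$. So the new error consists of terms of orders $s_1-1$, $2s_1-2n-2$ and $s_1-n$, all at most $s_1-1$. Start from $W=0$, $\tilde H_0=H_0$, iterate, and take asymptotic (Borel) sums. \qed

\medskip
Let $T_j$ take the state at time $t_{j-1}^+$ to the state at time $t_j^+$.

\head{Lemma 3.2.} {\it For {\rm(1.1)} and for {\rm(2.2)} there are coordinates $(\theta,r)$ near infinity, at each time $t_j^+$, with the following properties. The area is $\frac{T_0}{\nu}r^{d-1}dr\,d\theta$, we have $r/\varrho\to1$ at infinity, and
\[T_j(\theta,r)=B_j\big(\theta+\Omega_j(r),r\big),\qquad\Omega_j(r)=\int_{t_{j-1}}^{t_j}\omega_j(r,t)\,dt,\qquad\omega_j=\frac{r^\gamma}{T_0}+\F(n-1).\]
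Here $B_j$ is a kick with profile $f_j$. In these coordinates $T_j$ depends on $\tau$ only through $t_{j-1}$ and $t_j$, which are the time parameters in {\rm(3.1)}.}

\head{Proof.} Consider (1.1). The impulse replaces $(X,Y)$ by $(X,Y+r^{-1}a^{-m}J_j(aX))$, and $a^{-m}J_j(aX)=b_jX^m+\F(-1)$. By Taylor's formula it is a kick with profile $\nu b_jX^mY$. Apply Lemma 3.1 with $s=2n+1$, and define $r$ from the new action. The impulse remains a kick with the same profile.

Let $\omega_j=\partial_I\tilde H_0$. After subtracting $\int\omega_j\,dt$ from the angle, the Hamiltonian lies in $\F(-\infty)$, because each derivative of the twist costs only a fixed power of $a$. Hence the flow from $t_{j-1}$ to $t_j$ is the twist by $\Omega_j$ followed by a map $\mathrm{id}+\F(-\infty)$. We absorb the latter into $B_j$.

For (2.2), first normalize the equation without $q$. On $(t_j,t_{j+1})$ this leaves the perturbation $q_j(aX)^{n+m+1}/(n+m+1)+\F(n+m)$. Apply Lemma 3.1 again with $s=n+m+1$. This second change of variables is a kick with profile $\frac{\nu q_j}{n+m+1}(X^{n+m+1}-[X^{n+m+1}])$. So the transition at $t_j$ between consecutive charts is a kick with profile $f_j$. \qed

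\medskip
From now on we use only Lemma 3.2 and the following facts. The $f_j$ have mean zero, and they are nonzero multiples of a nonconstant analytic function determined by $n$ and $m$. Theorem 2.3 thus needs no separate proof.

The $T_j$ form one invertible map $T$ of $\mathbf Z_k\times\mathbf R^2$, whose $k$ copies of the plane we call {\it sheets}. It preserves the multiple $\mu$ of the area that equals $r^{d-1}dr\,d\theta$ in the chart $\{r\ge r_*\}$. We set $r=0$ outside the chart, and fix $C_0$ with $|r\circ T-r|\le C_0$.

It suffices to let $\tau$ range over a product of $k$ disjoint compact intervals in $(0,1)$, since countably many such boxes cover all admissible $\tau$. Let $\mathbf P_\tau$ and $\mathbf E_\tau$ refer to the uniform distribution on the box. The constants $C,c$ may depend on the equation and the box, but the exponents will depend only on $n$. Put
\[\Lambda_0=8n(n+2),\qquad\Lambda=2\Lambda_0^2,\qquad M=4\Lambda .\]
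The letter $R$ always denotes a large power of $2$, and
\[\RR=\{R/2\le r<2R^\Lambda\},\qquad\RR^+=\{R/8\le r\le8R^\Lambda\},\]
\[N=R^{2\Lambda+1},\qquad V=R^{\Lambda(n+2)} .\]
Thus $\mu(\RR^+)\le CV$. A set of measure $O(R^{-M})$ is called {\it negligible}.

\sect{4. Estimates obtained by varying the impulse times}

Given real numbers $\epsilon_i$, we rotate the angle by $\epsilon_i$ before the $i$-th step, with no rotation outside the chart. Each step still preserves $\mu$. Omitting the index of the sheet, the resulting orbit $z_i=(\theta_i,r_i)$ satisfies
\begin{equation}\tag{4.1}
\begin{gathered}
\alpha_i=\theta_i+\epsilon_i+\Omega(r_i),\\
\theta_{i+1}=\alpha_i+F(\alpha_i,r_i),\qquad r_{i+1}=r_i+f(\alpha_i)+G(\alpha_i,r_i).
\end{gathered}
\end{equation}

\head{Lemma 4.1.} {\it There is $\kappa=\kappa(n)\in(0,\frac12]$ such that $\{\alpha:|f_j'(\alpha)|\le x\}$ has length $O(x^\kappa)$ and the following holds. Fix the $\epsilon_i$ and the coordinates of a point $z_0\in\RR^+$ on sheet $j$. Put $D_i=\partial r_i/\partial\epsilon_0$. For $0\le i\le k-2$ and $x>0$, conditionally on $t_j,\dots,t_{j+i}$,
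\begin{equation}\tag{4.2}
\mathbf P_\tau\big(|f'(\alpha_i)|\le x\big)\le Cx^\kappa .
\end{equation}
For $1\le i<i'<k$,
\begin{equation}\tag{4.3}
\mathbf E_\tau|D_i/D_{i'}|^{\kappa/2}\le CR^{-\kappa(i'-i)/(2n)},\qquad\mathbf E_\tau|D_{i'}|^{-\kappa/2}\le CR^{-\kappa(i'-1)/(2n)} .
\end{equation}}

\head{Proof.} Let $q-1$ be the largest order of a zero of $f''$. By compactness, for every unit vector $e$ and at every point, one of the derivatives of $e_1f'+e_2$ of orders $0,\dots,q$ has modulus at least $c$. By van der Corput's sublevel estimate, every function $C^{q+1}$-close to $e_1f'+e_2$ has modulus at most $x$ only on a set of length $O(x^{1/q})$. Take $\kappa=1/(2q)$, minimized over the finitely many cases with given $n$.

The conditioning determines $z_i$ and $(\dot\theta,\dot r)=\partial(\theta_i+\epsilon_i,r_i)/\partial\epsilon_0$. The next time $t=t_{j+i+1}$ is still uniform on an interval. We have
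\[D_{i+1}=(f'(\alpha_i)+G_\alpha)w_1+(1+G_r)w_2,\qquad w=\big(\dot\theta+\Omega'(r_i)\dot r,\ \dot r\big).\]
Moreover $\partial_t\alpha_i\asymp r_i^\gamma$ and $\partial_t\Omega'(r_i)\asymp r_i^{\gamma-1}\ge cR^{1/n}$.

Cover the $t$-interval, with overlap at most two, by subintervals on which $\alpha_i$ increases by one. On each of them use $\alpha_i$ as the variable. This gives (4.2). The derivatives of $t$ with respect to $\alpha_i$ are $O(r_i^{-\gamma})$, so those of $w$ are $O(|\dot r|/r_i)$. If $w^0$ is a value of $w$ on the subinterval, then $D_{i+1}/|w^0|$ is $C^{q+1}$-close to $e_1f'+e_2$ with $e=w^0/|w^0|$. Hence
\[\mathbf P_\tau\big(|D_{i+1}|\le x|w|\big)\le Cx^{2\kappa}.\]

For $i=0$ we have $w=(1,0)$, so $\mathbf E_\tau|D_1|^{-\kappa/2}\le C$. For $i\ge1$ we have $\dot r=D_i$, and the bound on $\partial_t\Omega'$ gives $\mathbf P_\tau(|w_1|\le xR^{1/n}|D_i|)\le Cx$. Using the last two estimates with $\sqrt x$ in place of $x$, we get
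\[\mathbf P_\tau\big(|D_{i+1}|\le xR^{1/n}|D_i|\big)\le Cx^\kappa .\]
So the conditional mean of $|D_i/D_{i+1}|^{\kappa/2}$ is at most $CR^{-\kappa/(2n)}$. Successive conditioning gives (4.3). \qed

\sect{5. Comparison with a Markov chain}

Let $\PP_s$, with expectation $\E_s$, be the $\sigma$-finite law of (4.1) when $z_0$ has distribution $\mu$ and the $\epsilon_i$ are independent centred Gaussians of variance $s^2$. This chain is stationary, so we may start it at a negative time. The case $s=0$ is the map $T$.

The {\it itinerary} of a path with $z_0\in\RR$ consists of its initial sheet and the integer parts $\lfloor r_i\rfloor$. They are recorded up to time $N$ or the first exit from $\RR$, whichever comes first.

\head{Proposition 5.1.} {\it There are integers $M_1$ and $k_1$, depending only on $n$, with the following property. Let $k\ge k_1$ and $\delta=R^{-M_1}$. For almost every $\tau$, all large $R$, and every set $A$ of itineraries,
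\[|\PP_0(A)-\PP_\delta(A)|\le R^{-M}.\]}

\head{Proof.} We may fix the initial sheet. Regard $1_A$ as a function of $(r_0,\dots,r_N)$, and mollify it in each variable at the scale $\varepsilon=R^{-M-2}/(NV)$. The result $\Gamma$ satisfies $0\le\Gamma\le1$ and $|\partial\Gamma/\partial r_i|\le C/\varepsilon$. It equals $1_A$ unless some $z_i\in\RR^+$, $i\le N$, has $r_i$ within $\varepsilon$ of an integer. By stationarity this event has $\PP_s$-measure $O(R^{-M-2})$ for every $s$.

Write $\partial_i=\partial/\partial\epsilon_i$. Then
\begin{equation}\tag{5.1}
\frac d{ds}\E_s\Gamma=\frac1s\sum_{i=0}^{N-1}\E_s[\epsilon_i\,\partial_i\Gamma].
\end{equation}
The derivative $\partial_i\Gamma$ vanishes unless $r_0,\dots,r_i$ are within distance $1$ of $[R/2,2R^\Lambda]$. Hence $\partial_i\Gamma=\psi\,\partial_i\Gamma$, where $\psi=\psi(r_i)\in[0,1]$ is a smooth cutoff supported in $[R/4,4R^\Lambda]$.

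We now compensate a change of $\epsilon_i$ by much smaller changes of two other shifts. Let $\ell$ be an integer to be chosen, and put $\ell'=\Lambda n^2\ell+1$, $i_-=i-\ell'$, $i_+=i+\ell$. Define
\[D=\partial_{i_-}r_{i_+},\qquad D_+=\partial_ir_{i_+},\qquad D_-=(r_i/r_{i_+})^{d-1}\partial_{i_-}r_i .\]
The area spanned by the variations $\partial_i$ and $\partial_{i_-}$ is conserved from time $i$ to time $i_+$. This gives
\[D\,\partial_i\theta_{i_+}-D_+\partial_{i_-}\theta_{i_+}=D_-.\]
Therefore the vector field
\[Z=\partial_i-\frac{D_+}D\,\partial_{i_-}-\frac{D_-}D\,\partial_{i_+}\]
annihilates $r_{i_+}$ and $\theta_{i_+}+\epsilon_{i_+}$. It follows that $Zr_{i'}=0$ unless $i_-<i'<i_+$. Put
\[\eta=R^{M+3}N^2V,\qquad\chi=\frac{\psi D^2}{D^2+\eta^2(1+D_+^2+D_-^2)} .\]
Then $|\chi D_\pm/D|\le\psi/\eta$. The function $\chi Z\Gamma$ and the first derivatives of $\psi$, $\chi$ and $\chi D_\pm/D$ involve only the $\ell+\ell'$ steps of the window. They are thus bounded by a power of $R$ that depends only on $n$ and $\ell$.

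In $\E_s[\epsilon_i\partial_i\Gamma]$ substitute
\[\psi\,\partial_i=\chi Z+\chi\frac{D_+}D\,\partial_{i_-}+\chi\frac{D_-}D\,\partial_{i_+}+(\psi-\chi)\,\partial_i .\]
To the last three terms apply the Gaussian identity $\E_s[g\,\partial_{i'}\Gamma]=\E_s[\Gamma(g\epsilon_{i'}/s^2-\partial_{i'}g)]$. We obtain
\begin{equation}\tag{5.2}
|\E_s[\epsilon_i\partial_i\Gamma]|\le sR^{C_1}+CV/\eta+\E_s\big[(\psi-\chi)(1+\epsilon_i^2/s^2)\big],
\end{equation}
with $C_1=C_1(n,\ell)$. The last term does not depend on $A$.

To average that term over $\tau$, note that
\[\psi-\chi\le\psi\,\big(\eta(1+|D_+|+|D_-|)/|D|\big)^{\kappa/2}.\]
Each step has derivative $O(r^{n-1})$, so $|D_+|\le R^{\Lambda n\ell}$. Let $k>\ell+\ell'$ and apply (4.3) from time $i_-$, with $z_{i_-}$ and the shifts fixed. By the choice of $\ell'$, the $\tau$-average of the last term of (5.2) is at most $CV(\eta R^{-\ell/n})^{\kappa/2}$. Fix $\ell=\ell(n)$ so that this is at most $CV/\eta$. Then fix $M_1$ so that $N\delta R^{C_1}\le R^{-M-2}$.

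The chain rule bounds (5.1) by $R^{C_2N}$. So the range $0\le s\le s_0=R^{-(C_2+1)N}$ contributes at most $R^{-N}$ to $\E_\delta\Gamma-\E_0\Gamma$. On $[s_0,\delta]$ we use (5.2) and $\int_{s_0}^\delta ds/s\le CN\log R$. This gives
\[|\PP_0(A)-\PP_\delta(A)|\le CR^{-M-2}+Y_R(\tau),\]
where $Y_R$ is independent of $A$ and $\mathbf E_\tau Y_R\le CN^2V\eta^{-1}\log R\le R^{-M-2}$. By Markov's inequality and the Borel--Cantelli lemma, for almost every $\tau$ we have $Y_R\le R^{-M-1}$ for all large $R$. \qed

\sect{6. A Poincar\'e inequality}

In Sections 6 and 7 we study the chain with noise $\delta$ near a level $\rho\in[R/4,4R^\Lambda]$. All estimates are uniform in $\rho$. Norms, scalar products and the expectation $\E$ refer to the initial measure $\mu_\rho=\rho^{1-d}\mu$, whose density near this level is comparable to $1$. The transition operator is $P$, and $P_z,E_z$ refer to the chain started at $z$. From now on
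\[c_1=\frac1{4n},\qquad c_2=\kappa c_1,\qquad\ell=8nM_1+3 .\]
Let $\bar\chi:\mathbf R\to[0,1]$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Put $\chi_i=\bar\chi(R^{c_1}f'(\alpha_i))$.

For a fixed $b\ge1$ let $L=2\ell+b$. Define $\E^*$ like $\E$, but with $\epsilon_\ell,\dots,\epsilon_{\ell+b-1}$ uniform on $\mathbf T^1$. Under $\E^*$ the angles $\alpha_\ell,\dots,\alpha_{\ell+b-1}$ are uniform, and independent of each other and of the past. Under both laws each $z_i$ and each $(\alpha_i,r_i)$ has distribution $\mu_\rho$. Hence, for an interval $\I$ of bounded length near $\rho$ and bounded $i,i'$, under both laws
\begin{equation}\tag{6.1}
\text{the event }\{r_{i'}\in\I,\ \chi_i\ne1\}\text{ has measure }O(R^{-c_2}).
\end{equation}

\head{Lemma 6.1.} {\it Let $\Gamma(z_0,z_L)$ be bounded, measurable, and zero unless $|r_0-\rho|\le\rho/3$. Let $\Xi$ be a smooth function of $r_0,\dots,r_L,\alpha_0,\dots,\alpha_{L-1}$ whose derivatives of order $q$ are $O(R^{c_1q})$ for each $q\ge0$. Then for every $Q$,
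\begin{equation}\tag{6.2}
\Big|(\E-\E^*)\Big[\Gamma\,\Xi\prod_{i<L}\chi_i\Big]\Big|\le C_QR^{-Q}\|\Gamma\|_\infty .
\end{equation}
If $\Gamma$ vanishes unless $r_0$ lies in an interval of bounded length, then
\begin{equation}\tag{6.3}
|(\E-\E^*)[\Gamma\,\Xi]|\le CR^{-c_2}\|\Gamma\|_\infty .
\end{equation}}

\head{Proof.} By (6.1) it suffices to prove (6.2). With respect to $d\mu_\rho(z_0)\prod d\alpha_i$, the path has density
\[\sum_{a\in\mathbf Z^L}e^{-2\pi^2\delta^2|a|^2}e^{2\pi\sqrt{-1}\,\Psi_a},\qquad\Psi_a=\sum_{i<L}a_i\big(\alpha_i-\theta_i-\Omega(r_i)\big).\]
The terms with $a_\ell=\dots=a_{\ell+b-1}=0$ give $\E^*$. The terms with $\max|a_i|>\delta^{-2}$ contribute less than any power of $R^{-1}$. There remain polynomially many terms, and we estimate each one.

Start from an index in $[\ell,\ell+b)$ at which $a_i\ne0$. Move to a neighbouring index whenever this multiplies $|a_i|$ by more than $R^{c_1}$. At most $2M_1/c_1=\ell-3$ moves are possible. We stop at an index $i\in[3,L-4]$ with
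\[a_i\ne0,\qquad|a_{i\pm1}|\le R^{c_1}|a_i| .\]

Split each angular integral among the boundedly many arcs on which $f$ is monotone. On the support of the cutoffs we have $|f'+G_\alpha|\ge\frac12R^{-c_1}$, so we may replace each variable $\alpha_{i'}$ by $r_{i'+1}$. Then $\alpha_{i'}$ and $\theta_{i'+1}$ are functions of $(r_{i'},r_{i'+1})$, with derivatives of order $q\ge1$ bounded by $CR^{(2q-1)c_1}$.

In these coordinates $\Gamma$ does not depend on $r_i$, and
\[\partial_{r_i}\Psi_a=-a_i\Omega'(r_i)+O\big(R^{2c_1}|a_i|\big),\qquad\Omega'(r_i)\asymp\rho^{\gamma-1}\ge cR^{4c_1}.\]
Also $|\partial_{r_i}^{q+1}\Psi_a|\le CR^{2c_1q}|\partial_{r_i}\Psi_a|$. The amplitude consists of $\Xi$, the cutoffs and the Jacobian. It is compactly supported in $r_i$, and its $q$-th derivative is $O(R^{c_1L+2c_1q})$. Each integration by parts in $r_i$ therefore gains a factor $R^{-2c_1}$. Sufficiently many of them give (6.2). \qed

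\medskip
Let $M_2=M_2(n)$ be a large number, to be fixed in Section 7. Put
\[\D(u)=\langle u,u-Pu\rangle=\tfrac12\E|u(z_1)-u(z_0)|^2,\qquad\D^+(u)=\D(u)+R^{-M_2}\|u\|_\infty^2 .\]

\head{Lemma 6.2.} {\it There is $k_2(n,M_2)$ such that, for $k\ge k_2$, almost every $\tau$ and all large $R$, the following holds. Let $u$ be bounded and supported in $\{r\in\I\}$, where $\I\subset[3\rho/4,5\rho/4]$ is an interval. Then there is a Lipschitz function $U(r)$, supported within a bounded distance of $\I$, with
\[\|u-U\|^2+\|U'\|^2\le C\D^+(u).\]}

\head{Proof.} {\it Step 1: the choice of $\tau$.} Let $\mathcal H$ be the event that $z_0\in\RR^+$ and that $[0,L_1)$ contains no $\ell$ consecutive indices with $\chi_i=1$. By (4.2), if $L_1<k$ is a multiple of $\ell$, then
\[\mathbf E_\tau\PP_\delta(\mathcal H)\le CVR^{-c_2L_1/\ell}.\]
Choose $L_1$, depending only on $n$ and $M_2$, so that this is at most $R^{-M_2-1}$. By the Borel--Cantelli lemma, $\PP_\delta(\mathcal H)\le R^{-M_2}$ for almost every $\tau$ and all large $R$.

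{\it Step 2: the function $U$.} For each initial sheet choose $b\in[2,k+1]$ so that $z_{\ell+b-1}$ lies on sheet $0$. By (6.2) and stationarity,
\begin{equation}\tag{6.4}
\E^*\Big[|u(z_0)-u(z_L)|^2\prod_{i<L}\chi_i\Big]\le C\D^+(u).
\end{equation}

Each $f_j$ has an arc on which $|f_j'|\ge c$. Restrict $\alpha_\ell,\dots,\alpha_{\ell+b-2}$ to such arcs, where the cutoffs equal $1$. Given the past, the law of $r_{\ell+b-1}-r_\ell$ then dominates a fixed multiple of Lebesgue measure on an interval that depends only on the sheet. Let $4s_1$ be a lower bound for the lengths of these intervals, and put $\I_p=[ps_1,(p+1)s_1)$. There is an integer $e$, depending only on the sheet, with the following property. If $r_\ell\in\I_p$, then the restricted law of $r_{\ell+b-1}$ dominates $c\,dr$ on $\I_{p+e}\cup\I_{p+e+1}$.

The angle $\alpha_{\ell+b-1}$ is uniform, so the remaining part of the path depends only on $r_{\ell+b-1}$. Let $r_{\ell+b-1}$ be uniform on $\I_p$, and weight that part by its cutoffs $\chi_{\ell+b-1}\cdots\chi_{L-1}$. By (6.1) the total weight is at least $\frac12$. Let $U_p$ be the weighted mean of $u(z_L)$. It does not depend on the initial sheet. We put $U_p=0$ when $\I_p$ is so far from $\I$ that $u(z_L)=0$. Jensen's inequality and (6.4) give
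\[\sum_p\E\Big[1_{\{r_\ell\in\I_p\}}\big(|u(z_0)-U_{p+e}|^2+|u(z_0)-U_{p+e+1}|^2\big)\prod_{i<\ell}\chi_i\Big]\le C\D^+(u).\]
By (6.1), the weight $1_{\{r_\ell\in\I_p\}}\prod_{i<\ell}\chi_i$ has mass at least $c$ on each sheet. Hence $\sum_p|U_{p+1}-U_p|^2\le C\D^+(u)$.

Let $U$ interpolate linearly between the values $U(ps_1)=U_p$. Then $\|U\|_\infty\le\|u\|_\infty$ and $\|U'\|^2\le C\D^+(u)$. Since the steps of $r$ are bounded, we also get
\begin{equation}\tag{6.5}
\E\Big[|u(z_0)-U(r_0)|^2\prod_{i<\ell}\chi_i\Big]\le C\D^+(u).
\end{equation}

{\it Step 3: removing the cutoffs.} Outside $\mathcal H$ there is $i<L_1$ with $\chi_i=\dots=\chi_{i+\ell-1}=1$. Write
\[|u(z_0)-U(r_0)|\le|u(z_0)-u(z_i)|+|u(z_i)-U(r_i)|+|U(r_i)-U(r_0)| .\]
Square, integrate, and sum over $i<L_1$. The three terms are controlled by $\D(u)$, by (6.5) and by $\|U'\|^2$, respectively. The event $\mathcal H$ contributes at most $4R^{-M_2}\|u\|_\infty^2$. \qed

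\sect{7. Crossing a thin annulus}

Put $\lambda=R^{-c_2/4}$ and
\[\Delta=\lambda\rho,\qquad\Ss=\{\rho e^{-\lambda}<r<\rho e^\lambda\},\qquad\LL\phi=\frac{\sigma^2}{2k}\Big(\phi''+\frac{d-1}r\phi'\Big).\]

\head{Lemma 7.1.} {\it Let $\phi(r)$ satisfy $|\phi'|\le C$ and $|\phi''|\le C/\Delta$ on $|r-\rho|\le2\Delta$. Put $\beta=P^\ell(P-1)\phi-\LL\phi$. Then $|\beta|\le C$ on $\Ss$, and for every bounded $u$ supported in $\Ss$,
\[|\langle u,\beta\rangle|\le C\lambda^2\big(\Delta\,\D^+(u)\big)^{1/2}.\]}

\head{Proof.} Take $U$ from Lemma 6.2. We estimate $\langle u-U,\beta\rangle$ and $\langle U,\beta\rangle$ separately.

Within a bounded distance of $\Ss$ we have $\beta(z)=\phi'(r)E_zf(\alpha_\ell)+O(R^{-1/n})$, so $\beta$ is bounded there. Apply (6.3) with $b=1$ and $\Xi=f(\alpha_\ell)$, taking for $\Gamma$ the sign of $E_{z_0}f(\alpha_\ell)$ on a unit interval of $r_0$. Since $[f]=0$, the integral of $|\beta|$ over this unit annulus is $O(R^{-c_2})$. Thus the integral of $\beta^2$ over the support of $u-U$ is $O(\lambda^4\Delta)$. This gives the required bound for $\langle u-U,\beta\rangle$.

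Let $\Pi$ be the primitive of $U\phi'$ that vanishes for large $r$. It is $\mu$-integrable, so $\E[\Pi(r_i)-\Pi(r_0)]=0$. Integration by parts gives
\[\Pi(r_i)-\Pi(r_0)=U(r_0)\big(\phi(r_i)-\phi(r_0)\big)+\int_{r_0}^{r_i}U'(s)\big(\phi(r_i)-\phi(s)\big)ds .\]
Hence, for $i=\ell$ and $i=\ell+1$,
\begin{equation}\tag{7.1}
\langle U,(P^i-1)\phi\rangle=-\int U'(s)\big(\phi'(s)\,\E\Upsilon_s(r_0,r_i)+O(1/\Delta)\big)ds .
\end{equation}
Here $\Upsilon_s(r,r')$ equals $(r'-s)_+$ if $r<s$, and $(s-r')_+$ if $r>s$.

By stationarity we may replace $(r_0,r_i)$ by $(r_\ell,r_{\ell+i})$. Only a bounded neighbourhood of $(s,s)$ contributes. There $\Upsilon_s$ is Lipschitz apart from a jump along $r=s$. Mollifying it at the scale $R^{-c_1}$ changes both $\E\Upsilon_s$ and $\E^*\Upsilon_s$ by $O(R^{-c_1})$. So (6.3), with $b=i$, lets us replace $\E$ by $\E^*$ at a cost $O(R^{-c_2})$.

Under $\E^*$ we have $r_{\ell+i}-r_\ell=S+O(R^{-1/n})$, where $S$ is a sum of $i$ consecutive profiles evaluated at independent uniform angles. The variances of $S$, summed over the $k$ sheets, equal $i\sigma^2$. Since $\int\Upsilon_s(r,r+S)\,dr=S^2/2$, we obtain
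\[\E\Upsilon_s(r_0,r_i)=\tfrac12i\sigma^2(s/\rho)^{d-1}+O(R^{-c_2}).\]
Subtract the two cases of (7.1), and use
\[\langle U,\LL\phi\rangle=-\frac{\sigma^2}2\int U'\phi'\,(s/\rho)^{d-1}ds.\]
The main terms cancel, and $|\langle U,\beta\rangle|\le CR^{-c_2}\Delta^{1/2}\|U'\|$. \qed

\medskip
Let $\varsigma$ be the exit time from $\Ss$, and put $\Theta=\lfloor(\Delta\log R)^2\rfloor$. Fix $M_3=M_3(n)$ with $R^{1-M_3}NV\le R^{-M}$.

\head{Proposition 7.2.} {\it If $M_2=M_2(n)$ is large enough, there is a set $\B\subset\Ss$ with $\mu(\B)\le R^{-M_3}$ such that $P_z(\varsigma>\Theta)\le R^{-M_3}$ for $z\in\Ss\setminus\B$. If in addition $|r(z)-\rho|\le C_0$, then
\begin{align}
P_z\big(\varsigma\le\Theta,\ r_\varsigma\ge\rho e^\lambda\big)&=\frac12+\frac{d-2}4\lambda+O(\lambda^2),\tag{7.2}\\
E_z\min(\varsigma,\Theta)&=k\sigma^{-2}\Delta^2\big(1+O(\lambda)\big).\tag{7.3}
\end{align}}

\head{Proof.} Let $\phi,\beta$ be as in Lemma 7.1. Put $\zeta=1-\rho^{-4}$, $\varepsilon=R^{-M_2}\rho^8$, and
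\[v(z)=E_z\sum_{i<\varsigma}\zeta^i\beta(z_i).\]
Then $|v|\le C\rho^4$, $v=0$ outside $\Ss$, and $v-\zeta Pv=\beta$ in $\Ss$.

{\it Step 1: $v$ is small outside a tiny set.} For $h\ge0$ let $w_h=(v-h)_+$. Since $v\le w_h+h$, with equality where $w_h>0$, we have
\begin{equation}\tag{7.4}
\zeta\D(w_h)\le\langle w_h,w_h-\zeta Pw_h\rangle\le\langle w_h,\beta\rangle .
\end{equation}
With Lemma 7.1 this gives $\D^+(w_0)\le C\lambda^4\Delta$. The function $U$ associated with $w_0$ therefore satisfies $\|U\|_\infty\le C\Delta^{1/2}\|U'\|\le C_3\lambda^2\Delta$. Put $A(h)=\mu_\rho(v>h)$ and $h_1=2C_3\lambda^2\Delta$. Chebyshev's inequality for $w_0-U$ gives $A(h_1)\le C/\Delta$.

For $h\ge h_1$ the function $w_h$ thus vanishes on at least half of each unit annulus. On such an annulus, the function $U$ associated with $w_h$ satisfies $\int U^2\le C\int(|w_h-U|^2+U'^2)$. By Lemma 6.2 and (7.4),
\[\|w_h\|^2\le C\D^+(w_h)\le C\|w_h\|A(h)^{1/2}+C\varepsilon .\]
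So $\|w_h\|^2\le CA(h)+C\varepsilon$. For a large constant $C_4$ it follows that $A(h+C_4)\le\frac12A(h)+\varepsilon$. Iterate this $\lceil\log^2R\rceil$ times, and argue in the same way for $-v$. We conclude that $|v|\le C\lambda^2\Delta$ outside a set of $\mu_\rho$-measure $O(\varepsilon)$.

{\it Step 2: two test functions.} Let $g$ be an independent random time with $P(g>i)=\zeta^i$, and put $\hat\varsigma=\min(\varsigma,g)$. Then $v=E_z\sum_{i<\hat\varsigma}\beta(z_i)$. Apply Dynkin's formula to $P^\ell\phi=\phi+O(1)$. Outside the exceptional set we get
\begin{equation}\tag{7.5}
E_z\Big[\phi(r_{\hat\varsigma})-\phi(r_0)-\sum_{i<\hat\varsigma}\LL\phi(r_i)\Big]=O(\lambda^2\Delta).
\end{equation}
We use two functions. The first is $\phi_1(r)=\int_\rho^r(s/\rho)^{1-d}ds$, for which
\[\LL\phi_1=0,\qquad\phi_1(\rho e^{\pm\lambda})=\Delta\Big(\pm1-\frac{d-2}2\lambda+O(\lambda^2)\Big).\]
The second solves $\LL\phi_2=\sigma^2/(k\Delta)$ with $\phi_2(\rho)=\phi_2'(\rho)=0$, so that
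\[\phi_2=\Delta^{-1}(r-\rho)^2(1+O(\lambda)).\]
Let $\B'$ be the union of their exceptional sets. On $\Ss\setminus\B'$, (7.5) for $\phi_2$ gives $E_z\hat\varsigma\le C\Delta^2$. Consequently $P_z(g<\varsigma)\le\rho^{-4}E_z\hat\varsigma=O(\lambda^2)$. If also $|r(z)-\rho|\le C_0$, then (7.5) for $\phi_1$ and $\phi_2$ gives (7.2) without the restriction $\varsigma\le\Theta$, and (7.3) with $\hat\varsigma$ in place of $\min(\varsigma,\Theta)$.

{\it Step 3: the tail of $\varsigma$.} For a suitable integer $\Theta_1\asymp\Delta^2$, the bound on $E_z\hat\varsigma$ gives $P_z(\varsigma>\Theta_1)\le\frac12$ outside $\B'$. Let $A_p$ be the measure of the paths with $\varsigma>p\Theta_1$. By the Markov property and stationarity, $A_{p+1}\le\frac12A_p+\mu_\rho(\B')$. So the paths with $\varsigma>\Theta$ have measure $O(\varepsilon)$. Hence $P_z(\varsigma>\Theta)\le\varepsilon^{1/2}$ outside a set $\B''$ of $\mu_\rho$-measure $O(\varepsilon^{1/2})$.

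Take $\B=\B'\cup\B''$, and fix $M_2$ so that $V\varepsilon^{1/2}\le R^{-M_3-1}$. Outside $\B$,
\[E_z|\hat\varsigma-\min(\varsigma,\Theta)|\le\rho^4\varepsilon^{1/2}+\Theta^2\rho^{-4}=O(1).\]
All assertions follow. \qed

\sect{8. Estimates of excursions}

Set $k_0=\max(k_1,k_2)$. From now on $k\ge k_0$, and $\tau$ is such that Proposition 5.1 and Lemma 6.2 hold.

Consider the levels $\rho_\xi=Re^{\lambda\xi}$, $\xi\in\mathbf Z$. There are $\mathsf n\asymp\lambda^{-1}\log R$ of them in $[R/4,4R^\Lambda]$. Start the noisy chain in $\RR$. Let $\mathsf t_0$ be the first time at which $r$ is within $C_0$ of a level, say $\rho_{\xi_0}$. Inductively, let $\mathsf t_{p+1}$ be the next exit time from the annulus $\Ss$ around $\rho_{\xi_p}$. Put $\xi_{p+1}=\xi_p\pm1$ according to the side of exit.

We say that the construction {\it fails} if the chain visits one of the sets $\B$, or if a stage lasts longer than the corresponding $\Theta$. By Proposition 7.2, stationarity and the choice of $M_3$, failure up to time $N$ is negligible. We cut an overlong stage at $\Theta$ and count it as a downward step. After a failure, or outside $[R/4,4R^\Lambda]$, we continue $(\xi_p,\mathsf t_p)$ by artificial steps. This can be done so that, conditionally on the past, every step satisfies
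\begin{equation}\tag{8.1}
\begin{gathered}
P(\xi_{p+1}=\xi_p+1)=\tfrac12+\tfrac{d-2}4\lambda+O(\lambda^2),\\
E(\mathsf t_{p+1}-\mathsf t_p)=k\sigma^{-2}\lambda^2\rho_{\xi_p}^2(1+O(\lambda)),\qquad0\le\mathsf t_{p+1}-\mathsf t_p\le(\lambda\rho_{\xi_p}\log R)^2 .
\end{gathered}
\end{equation}
Apart from a negligible set, this walk describes the chain up to time $N$ or its exit from $\RR$.

The walk can be coupled between two simple random walks with upward probabilities $\frac12+\frac{d-2}4\lambda\pm C\lambda^2$, and $\mathsf n\lambda^2\to0$. This yields three estimates, in which all levels lie in $[R/4,4R^\Lambda]$.

\medskip\noindent(W1) Start at $\rho\in(\rho_-,\rho_+)$. If $d>2$, the probability of reaching $\rho_-$ before $\rho_+$ is at most $C(\rho_-/\rho)^{d-2}$. If $d\le2$, the probability of reaching $\rho_+$ before $\rho_-$ is at most $C\log(\rho/\rho_-)/\log(\rho_+/\rho_-)$. These are the gambler's ruin formulas.

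\medskip\noindent(W2) From any level, the walk leaves $[R/4,4R^\Lambda]$ without returning to that level with probability at least $c/\mathsf n$. One uses the upper end if $d\ge2$ and the lower end otherwise. So, except with probability $\mathsf ne^{-c\log^2R}$, no level is visited more than $\mathsf n\log^2R$ times before the exit. By (8.1), the time then spent below a level $\rho$ is $O(\rho^2\log^5R)$.

\medskip\noindent(W3) Let $(\log R)^{-2}\le\vartheta\le c$. Started at $\rho$, the walk stays within a factor $e^{1/2}$ of $\rho$ for a time at least $c\vartheta\rho^2$, except with probability $Ce^{-c/\vartheta}$. To see this, apply Azuma's inequality over $\vartheta\lambda^{-2}$ steps, first to $\xi_p$ and then to $\mathsf t_p$.

\medskip
We now return to the deterministic map $T$. An {\it excursion above} $R$ is a finite orbit segment whose two endpoints have $r<R$ and whose other points, of which there is at least one, have $r\ge R$. Its {\it height} is the maximum of $r$ on it. The {\it flux} of a family of orbit segments is the measure of the set of their first points.

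\head{Lemma 8.1.} {\it Let $\rho\in[R,2R^\Lambda]$ be a power of $2$. The following hold for the orbits of $T$.

\smallskip\noindent{\rm(a)} Outside a negligible set, an orbit starting in $\RR$ spends at most $\rho^2\log^6R$ steps in $\{r<\rho\}$ before leaving $\RR$, and it leaves before time $N/2$.

\smallskip\noindent{\rm(b)} Outside a negligible set, an orbit starting in $\{R\le r\le R+C_0\}$ needs at least $R^2/\log^3R$ steps to reach $\{r\ge2R\}$.

\smallskip\noindent{\rm(c)} If $d>2$ and $\rho\le R^\Lambda$, the excursions above $R$ with height in $[\rho,2\rho)$ have flux at most $CR^{2d}\rho^{2-d}+CR^{-M}$.

\smallskip\noindent{\rm(d)} If $d\le2$, the points with $r<R$ whose orbits reach $\{r\ge R^2\}$ before returning to $\{r<R\}$ have measure $O(1/\log R)$.}

\head{Proof.} The exceptional event in (a) is determined by the itinerary. By Proposition 5.1 it suffices to estimate it for the noisy chain, where (W2) applies. Part (b) follows in the same way from (W3) with $\vartheta=(\log R)^{-2}$, applied to the exit from $\{R/2\le r<2R\}$.

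In (c) and (d), part (a) lets us assume that everything happens before time $N/2$. So we may again pass to the noisy chain. The starting points satisfy $R-C_0\le r<R$ and have measure $O(R^{d-1})$. By (W1) the probability of returning to $R$ after reaching $\rho$ is at most $C(R/\rho)^{d-2}$. This proves (c).

For (d), let $\rho_*$ be the first of the levels $\rho_\xi$ that is at least $2R$. Let $\varphi$ be the $\PP_\delta$-measure of the paths with $r_0<R$ that reach $\rho_*$ before time $N/2$ without returning below $R$. Apply (W3) with a small fixed $\vartheta$. Up to a negligible set, at least half of these paths then remain in $\{R<r<4R\}$ for $cR^2$ steps.

The events that the last visit to $\{r<R\}$ occurred exactly $i$ steps ago are disjoint for different $i$. Stationarity therefore gives Kac's inequality
\[cR^2\big(\varphi-CR^{-M}\big)\le\sum_{i\ge1}\PP_\delta\big(r_0<R\le r_1,\dots,r_i;\ r_i<4R\big)\le\mu(r<4R)\le CR^d .\]
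So $\varphi\le CR^{d-2}\le C$. By (W1), the probability of continuing from $\rho_*$ to $R^2$ before returning below $R$ is $O(1/\log R)$. \qed

\sect{9. Proofs of the theorems}

We use two consequences of the invariance of $\mu$. First, by Poincar\'e's theorem, almost every point that visits a set of finite measure infinitely often is recurrent in both directions of time. Thus almost every non-escaping point is recurrent, and almost every escaping orbit visits a given set of finite measure only finitely often. Second, an injective map that is piecewise a power of $T$ preserves measure. So the flux of a family of excursions can be computed from any one marked interior point of each.

We also note that $r=\varrho(1+o(1))$ at high energy, that $\varrho$ changes by a factor $1+o(1)$ during one period, and that $k$ steps of $T$ take one unit of time.

\head{Proof of Theorem 2.1(i).} Let $W(R)$ be the set of escaping points that have $r<R$ and never return to $\{r<R\}$. By Lemma 8.1(d), $\mu(W(R))\to0$. For $R\ge R_0$, map each point of $W(R_0)$ to the last point of its orbit in $\{r<R\}$. This is an injective measure-preserving map into $W(R)$. Hence $\mu(W(R_0))=0$ for every large $R_0$. Every escaping orbit meets one of these sets, so the escaping set is null. \qed

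\head{Proof of Theorem 2.1(ii).} Here $d-2>1/n$. For a power $\rho$ of $2$, let $\rho^\flat$ be the largest power of $2$ not exceeding $\rho^{1/\Lambda_0}$. Let $\Phi(\rho)$ be the flux of the excursions above $\rho^\flat$ of height at least $\rho$. Such an excursion has height in $[H,2H)$ for some power $H\ge\rho$ of $2$, and it contains an excursion above $H^\flat$ of the same height. Apply Lemma 8.1(c) with $R=H^\flat$. Since $2d/\Lambda_0\le1/(4n)$, summation over $H$ gives
\begin{equation}\tag{9.1}
\Phi(\rho)\le C\rho^{\,2-d+1/(4n)} .
\end{equation}

{\it The non-escaping set.} Let $R=\rho^\flat$, and let $z$ be a point with $\rho\le r<2\rho$ that is recurrent in both directions. Consider the maximal segment of its orbit that contains $z$ and lies in $\{R\le r<R^\Lambda\}$. Apply Lemma 8.1(a) to the first point of this segment, or to $T^{-N}z$ if the segment extends that far back. After discarding a set of $z$ of measure $O(NR^{-M})=O(\rho^{-n})$, the segment is finite and has at most $C\rho^2\log^6\rho$ points with $r<2\rho$.

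There are two cases. If both neighbours of the segment have $r<R$, it is the interior of an excursion above $R$ of height at least $\rho$. These segments have flux at most $\Phi(\rho)$.

Otherwise one neighbour has $r\ge R^\Lambda$. By recurrence it belongs to an excursion above $2\rho$, which begins or ends in the segment. Each such excursion is attached in this way to at most two segments. It contains an excursion above $(R^\Lambda)^\flat=R^{2\Lambda_0}\ge2\rho$ of height at least $R^\Lambda$. So these segments have flux at most $2\Phi(R^\Lambda)$.

By (9.1), the non-escaping points with $\rho\le r<2\rho$ have measure at most
\[C\rho^2\log^6\rho\,\big(\Phi(\rho)+2\Phi(R^\Lambda)\big)+C\rho^{-n}\le C\rho^{\,4-d+1/(2n)} .\]
The number $4-d$ is either zero or larger than $1/n$ in modulus. So the last exponent is nonzero, and it is negative when $d>4$, that is, when $m>(3n+2)/4$. Summation over the powers of $2$ gives the area bound.

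{\it The growth rate.} Let $\mathsf T(\rho)$ be the first time at which an escaping orbit reaches $\{r\ge\rho\}$. Consider the following sets, as $\rho$ runs through the large powers of $2$:
\begin{itemize}
\item the highest points of the excursions counted by $\Phi(\rho)$;
\item the exceptional set of Lemma 8.1(b) with $R=\rho$;
\item the exceptional set of Lemma 8.1(a) with $R=\rho^\flat$ and with $\rho^2$ in place of $\rho$.
\end{itemize}
Their union has finite measure, so almost every escaping orbit visits it only finitely often. For such an orbit and all large $\rho$ we obtain $\mathsf T(2\rho)\ge\rho^2/\log^3\rho$. Moreover, the orbit never falls below $\rho^\flat$ after time $\mathsf T(\rho)$. Lemma 8.1(a) then gives
\[\mathsf T(\rho^2)-\mathsf T(\rho)\le\rho^4\log^6\rho .\]
By induction, $\mathsf T(\rho)\le C\rho^2\log^6\rho$ for all large $\rho$. Inverting the two bounds on $\mathsf T$ completes the proof. \qed

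\head{Proof of Theorem 2.2.} Take $R\asymp\sqrt\rho$. Up to $o(1)$ in total variation, the state at time $t_1^+$ is distributed according to the normalized restriction of $\mu$ to $\{R\le r<\lfloor\rho\rfloor\}$ on one sheet. By Proposition 5.1 we may replace $T$ by the noisy chain, and then by the walk (8.1), as long as the path stays in $\RR$ and the time is at most $N$.

By (8.1) and the martingale invariance principle,
\[\lambda\big(\xi_{\lfloor s/\lambda^2\rfloor}-\xi_0\big)\ \Longrightarrow\ \mathsf Y_s=\mathsf B_s+\frac{d-2}2\,s,\]
where $\mathsf B$ is a standard Brownian motion. While the level stays within a bounded factor of $\rho_{\xi_0}$, the increments of $\mathsf t_p/\rho_{\xi_0}^2$ have conditional variance $O(\lambda^4\log^4R)$. There are $O(\lambda^{-2})$ of them in a bounded interval of $s$. Doob's inequality and (8.1) therefore give, jointly with the previous limit,
\[\frac{\sigma^2}{k\rho_{\xi_0}^2}\,\mathsf t_{\lfloor s/\lambda^2\rfloor}\ \Longrightarrow\ \mathsf A_s=\int_0^se^{2\mathsf Y_{s'}}ds' .\]
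Between $\mathsf t_p$ and $\mathsf t_{p+1}$ we have $r/\rho_{\xi_p}=1+O(\lambda)$.

By Lamperti's relation \cite[Chapter XI]{RY}, the process $\exp(\mathsf Y\circ\mathsf A^{-1})$ is a Bessel process of dimension $d$ started at $1$ and run until it hits $0$. If $d\ge2$, then $\mathsf A_\infty=\infty$ and $0$ is never hit. The time change is then almost surely continuous at the limit, and the convergence follows. If $d<2$, the same is true up to the first passage to any level in $(0,1)$.

In both cases the path stays in $\RR$ during the time considered, with probability tending to one. That time is $O(\rho^2)$, which is less than $N$. So the replacements made at the start are justified. \qed

\medskip
Since Lemma 3.2 covers equation (2.2), Theorem 2.3 is proved as well.

\renewcommand{\refname}{\normalsize\bf References}
\end{document}
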